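\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\uq}{U_q(\widehat{sl}_2)}
\newcommand{\isomo}{\xrightarrow{\ \sim\ }}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Tensor Product Theorem\\[2mm]
for Paths with Alternating Spins}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A short proof is given of the theorem of Hong, Kang, Miwa and Weston that
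semi-infinite paths with alternating spins form a tensor product of two highest
weight $\uq$ crystals, graded by the corner transfer matrix energy. The
isomorphism is obtained by applying the path isomorphism for a single spin to
each connected component of the tensor product. The energy is then recovered
from the second differences of the degree.
\end{abstract}

\section{Introduction}

In~\cite{JMMO,KMN}, the crystal of the $\uq$ highest weight module with highest
weight
\begin{equation}
\la^{(\ell)}_r=(\ell-r)\La_0+r\La_1\qquad(0\le r\le\ell)
\end{equation}
was realised on semi-infinite paths with letters in the crystal $B^{(\ell)}$ of
spin $\frac{\ell}{2}$. This realisation is the iteration of an isomorphism
\begin{equation}\label{KYOTO}
B(\la^{(\ell)}_r)\simeq B(\la^{(\ell)}_{\ell-r})\ot B^{(\ell)}.
\end{equation}
In~\cite{HKMW}, Hong, Kang, Miwa and Weston solved the vertex model in which
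lines of spin $\frac m2$ and $\frac n2$ alternate $(0<n<m)$. Their solution is
founded on the crystal isomorphism
\begin{equation}\label{MAIN}
B(\la^{(m-n)}_a)\ot B(\la^{(n)}_b)\simeq P_{a,b}\subset
\cdots\ot B^{(m)}\ot B^{(n)}\ot B^{(m)}\ot B^{(n)},
\end{equation}
which takes the principal degree $D$ to the energy $h$ defined by the corner
transfer matrix at $q=0$ \cite[Theorem 3.2]{HKMW}.

Two proofs are offered there. One matches the highest elements on the two sides
through RSOS paths. The other, which does not treat the grading, uses the
exchange isomorphism of Nakayashiki~\cite{Nak} and Kang and Kashiwara~\cite{KK}
to carry a finite crystal across a highest weight crystal; its convergence is
shown by an induction on commutative diagrams of combinatorial $R$-matrices.
Both methods were later extended to higher rank. The first was developed
in~\cite{HKKOT}, where the path space is first shown to be a union of highest
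weight crystals (see also~\cite{HKKOTY}). The second was developed, together
with the grading, in~\cite{OSS}. Naoi~\cite{Naoi} proved a graded version for
finite paths in terms of Demazure crystals.

In this paper we deduce the whole theorem from~\eqref{KYOTO} and the elementary
properties of crystal bases, which underlie the earlier proofs as well. We do
not need the exchange isomorphism, the combinatorial $R$-matrix, a
classification of highest paths, or Demazure crystals. There are two steps.

(i) Construction of the isomorphism.

We apply~\eqref{KYOTO} at level $n$ to the second factor of the tensor product,
and then at level $m$ to every connected component of the whole product. This
splits off $B^{(m)}\ot B^{(n)}$ and replaces an element $v$ by an element $Tv$.
A positive degree is strictly lowered by $T$, so the iteration produces a path.

(ii) Identification of the grading.

We show that $D(v)-2D(Tv)+D(T^2v)$ is the local energy of the first four letters
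of this path. Summation gives $D=h$.

Some of the ideas have precedents. The passage from one isomorphism to paths,
and the notion of an energy function, are those of~\cite{KMN}. For $q\ne0$, and
with one factor of level one, a half transfer matrix is decomposed along the
irreducible components of a tensor product in~\cite[Section 5]{HKMW}; step (i)
takes the crystal analogue of this property as a definition. The closest
construction on crystals is that of~\cite{Naoi}, where Dynkin automorphisms and
Demazure operators act on nested tensor products of highest weight crystals.

Section~\ref{sec2} contains the definitions and the statement of the theorem.
Steps (i) and (ii) are carried out in Sections~\ref{sec3} and~\ref{sec4}, and
Section~\ref{sec5} is a summary.

\section{Paths and Their Energy}\label{sec2}

In this section we list the facts about crystals that will be used, and define
the objects in~\eqref{MAIN}.

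\subsection{Crystals}

Weights are taken in $\Z\La_0\oplus\Z\La_1$, and the degree is recorded
separately. On a tensor product $z_1\ot z_2$, the operator $\tf_i$ acts on $z_1$
if $\vp_i(z_1)>\ve_i(z_2)$ and on $z_2$ otherwise, and
\begin{equation}\label{EPS}
\ve_i(z_1\ot z_2)=\ve_i(z_1)+\max\{0,\ve_i(z_2)-\vp_i(z_1)\}.
\end{equation}
Equivalently, write the word $1^{\ve_i(z)}0^{\vp_i(z)}$ for each factor $z$ and
cancel adjacent pairs $01$ repeatedly. Then $\tf_i$ acts at the leftmost
surviving $0$, and $\te_i$ at the rightmost surviving $1$. An element is
\emph{highest} if $\ve_0=\ve_1=0$. By~\eqref{EPS}, the left factor of a highest
element is highest.

The crystal $B^{(\ell)}=\{[j]\,;\,0\le j\le\ell\}$ has $\tf_1[j]=[j+1]$,
$\tf_0[j]=[j-1]$ (zero when out of range), and
\[
\ve_1([j])=\vp_0([j])=j,\qquad \ve_0([j])=\vp_1([j])=\ell-j.
\]
The weight of $[j]$ is $(\ell-2j)(\La_1-\La_0)$. We denote by $u_\nu$ the highest
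element of $B(\nu)$. The following two results are standard.
\begin{enumerate}
\item[(A)] \cite{K91} Every element of $B(\nu)$ is of the form
$v=\tf_{i_d}\cdots\tf_{i_1}u_\nu$, and $d$ depends only on $v$. A product
$B(\la)\ot B(\mu)$ is a disjoint union of crystals $B(\nu)$ whose level is the
sum of the levels of $\la$ and $\mu$.
\item[(B)] \cite{JMMO,KMN} For $\ell>0$ and $0\le r\le\ell$, there is a crystal
isomorphism~\eqref{KYOTO} sending $u_{\la^{(\ell)}_r}$ to
$u_{\la^{(\ell)}_{\ell-r}}\ot[\ell-r]$.
\end{enumerate}
The \emph{principal degree} is $D(v)=d$ on $B(\nu)$, and
$D(v_1\ot v_2)=D(v_1)+D(v_2)$ on $B(\la)\ot B(\mu)$. Each $\tf_i$ raises it by
one.

Let $\s$ exchange $\La_0$ and $\La_1$. The corresponding automorphism of $\uq$
gives degree preserving bijections $\s:B(\nu)\to B(\s\nu)$. We set
$\s[j]=[\ell-j]$ on $B^{(\ell)}$, and let $\s$ act factorwise on tensor products.
In all cases $\s^2=\id$ and $\s\tf_i=\tf_{1-i}\s$.

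\subsection{The path space}

Fix $0<n<m$, $0\le a\le m-n$ and $0\le b\le n$, and put
\[
\la=\la^{(m-n)}_a,\qquad \mu=\la^{(n)}_b,\qquad B=B^{(m)}\ot B^{(n)}.
\]
The ground state $\bar p=\cdots\ot\bar p_2\ot\bar p_1$, with $\bar p_s\in B$, is
\begin{equation}\label{GS}
\bar p_s=\begin{cases}
[m-n-a+b]\ot[n-b]&\text{if $s$ is odd},\\
[a+b]\ot[n-b]&\text{if $s$ is even}.
\end{cases}
\end{equation}
The set $P_{a,b}$ consists of the sequences $p=\cdots\ot p_2\ot p_1$ in $B$ with
$p_s=\bar p_s$ for $s\gg0$. In the notation of~\cite{HKMW},
$p_s=[p(2s)]\ot[p(2s-1)]$.

The crystal structure of $P_{a,b}$ is given by the cancellation rule on the
semi-infinite word. To express it in finite terms, set
\[
g_s=u_{\s^s\la}\ot u_\mu\qquad(s\ge0).
\]
By~\eqref{GS}, the word of $\bar p_s$ reduces to
$1^{\vp_i(g_s)}0^{\vp_i(g_{s-1})}$. Hence the $0$'s of each ground state block
cancel exactly the $1$'s of its right neighbour, and the tail
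$\cdots\ot\bar p_{N+2}\ot\bar p_{N+1}$ leaves $0^{\vp_i(g_N)}$, the word of
$g_N$. Thus the weight of $p$ and the action of $\te_i,\tf_i$ on $p$ are those of
\begin{equation}\label{TRUNC}
g_N\ot p_N\ot\cdots\ot p_1
\end{equation}
for any sufficiently large $N$. The operators do not change the factor $g_N$,
because its $0$'s are cancelled by $p_N=\bar p_N$.

\subsection{The crystal energy}

Consider an element $[y']\ot[x']\ot[y]\ot[x]$ of $B\ot B$. Put $t=x'+y$ and
$\{k\}_\ell=\ell-|k-\ell|$. The three local terms of the corner transfer matrix
Hamiltonian at $q=0$ \cite[Section 2.3]{HKMW}, and an auxiliary integer $c$, are
defined by the table
\[
\begin{array}{c|ccc}
 & t\le n & n\le t\le m & m\le t\\ \hline
h_1(x',y,x) & \{x+y\}_n & \{x+n-x'\}_n & \{x+y+n-m\}_n\\
h_2(y',x',y) & \{y'+x'\}_m & \{y'+y+2x'-n\}_m & \{y'+x'+m-n\}_m\\
h_3(x',y) & t & n & m+n-t\\ \hline
c & 0 & t-n & m-n
\end{array}
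\]
Set $H=m+3n-h_1-h_2-2h_3$. The \emph{crystal energy} of $p\in P_{a,b}$ is
\begin{equation}\label{HP}
h(p)=\sum_{s\ge1}s\,\bigl(H(p_{s+1}\ot p_s)-H(\bar p_{s+1}\ot\bar p_s)\bigr).
\end{equation}
The three columns of the table combine into the single formula
\begin{equation}\label{HABS}
\begin{gathered}
H=|\alpha|+2|\beta|+|\gamma|,\\
\alpha=y'+x'+c-m,\qquad\beta=t-c-n,\qquad\gamma=y+x-c-n,
\end{gathered}
\end{equation}
since $h_2=m-|\alpha|$, $h_3=n-|\beta|$ and $h_1=n-|\gamma|$. On
$\bar p_{s+1}\ot\bar p_s$ we have $c=a$ for even $s$ and $c=m-n-a$ for odd $s$,
and $\alpha=\beta=\gamma=0$. So the subtracted terms in~\eqref{HP} are zero.

We can now state the theorem of Hong, Kang, Miwa and Weston.

\begin{thm}\label{main}
The crystals $B(\la^{(m-n)}_a)\ot B(\la^{(n)}_b)$ and $P_{a,b}$ are isomorphic,
by a map $v\mapsto p$ which sends $u_\la\ot u_\mu$ to $\bar p$ and satisfies
$D(v)=h(p)$.
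\end{thm}

\section{The Crystal Isomorphism}\label{sec3}

In this section we construct the map $v\mapsto p$. We treat all boundary
conditions together, and set
\[
\cB_\ell=\bigsqcup_{r=0}^{\ell}B(\la^{(\ell)}_r),\qquad
X=\cB_{m-n}\ot\cB_n=\bigsqcup_{a,b}X_{a,b},
\]
where $X_{a,b}=B(\la^{(m-n)}_a)\ot B(\la^{(n)}_b)$. The involution $\s$ acts on
$\cB_n$ and on $X$, and it maps $X_{a,b}$ to $X_{m-n-a,n-b}$.

\begin{lem}\label{split}
Let $(Y,\ell)$ be $(\cB_n,n)$ or $(X,m)$. There is a crystal isomorphism
\[
\psi_Y:Y\isomo Y\ot B^{(\ell)},\qquad v\mapsto v'\ot[j],
\]
which commutes with $\s$ and has the following properties.
\begin{enumerate}
\item[\rm(a)] $v'$ lies in the connected component of $\s v$.
\item[\rm(b)] If $v$ is highest of weight $\la^{(\ell)}_r$, then $v'=\s v$ and
$j=\ell-r$.
\item[\rm(c)] If $v$ is not highest, then $D(v')<D(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (A), each component $C$ of $Y$ is isomorphic to some $B(\la^{(\ell)}_r)$. Then
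$\s C$ is a component isomorphic to $B(\la^{(\ell)}_{\ell-r})$, and (B) gives
$C\simeq\s C\ot B^{(\ell)}$. Since $\s$ permutes the components, these maps
together form an isomorphism $\psi_Y$ satisfying (a) and (b). The isomorphism
$\s\psi_Y\s$ also satisfies (b), so it equals $\psi_Y$.

For (c), write $v=\tf_{i_d}\cdots\tf_{i_1}u$ with $d\ge1$ and $u$ highest of
weight $\la^{(\ell)}_r$. Then
$v'\ot[j]=\tf_{i_d}\cdots\tf_{i_1}(\s u\ot[\ell-r])$. As
$\vp_i(\s u)=\ve_i([\ell-r])$ for $i=0,1$, the first operator acts on the right
factor. Therefore $D(v')\le D(u)+d-1=D(v)-1$.
\end{proof}

Write $\psi=\psi_{\cB_n}$. We define an isomorphism $\Phi$ and a map $T:X\to X$ by
\begin{equation}\label{PHI}
\Phi:X\xrightarrow{\ \id\ot\psi\ }X\ot B^{(n)}
\xrightarrow{\ \psi_X\ot\id\ }X\ot B^{(m)}\ot B^{(n)},\qquad
v\mapsto Tv\ot[y]\ot[x].
\end{equation}
By (a), $\Phi$ restricts to an isomorphism $X_{a,b}\simeq X_{m-n-a,b}\ot B$.
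Applying (b) twice, we get
\[
u_\la\ot u_\mu\mapsto(u_\la\ot u_{\s\mu})\ot[n-b]
\mapsto(u_{\s\la}\ot u_\mu)\ot[m-n-a+b]\ot[n-b].
\]
This formula, and the same one with $a$ replaced by $m-n-a$, say that
\begin{equation}\label{GROUND}
\Phi(g_{s-1})=g_s\ot\bar p_s\qquad(s\ge1).
\end{equation}

\begin{lem}\label{drop}
We have $D(Tv)\le D(v)$, with equality only if $D(v)=0$.
\end{lem}

\begin{proof}
Let $v=v_1\ot v_2$. By (b) and (c), neither arrow in~\eqref{PHI} raises the
degree of the factor in $X$. If the first preserves it, then $v_2$ is highest
and this factor becomes $v_1\ot\s v_2$. If the second also preserves it, then
$v_1\ot\s v_2$ is highest, and hence so is $v_1$. Thus $D(v_1)=D(v_2)=0$.
\end{proof}

For $v\in X_{a,b}$, define $p=\cdots\ot p_2\ot p_1$ by
$\Phi(T^{s-1}v)=T^sv\ot p_s$.

\begin{prop}\label{iso}
The map $v\mapsto p$ is a crystal isomorphism $X_{a,b}\simeq P_{a,b}$, and it
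sends $g_0$ to $\bar p$.
\end{prop}

\begin{proof}
The $N$-th iterate of $\Phi$ is an isomorphism
\[
\Phi^{(N)}:X_{a,b}\isomo B(\s^N\la)\ot B(\mu)\ot B^{\ot N},\qquad
v\mapsto T^Nv\ot p_N\ot\cdots\ot p_1.
\]
For $N\ge D(v)$, Lemma~\ref{drop} gives $D(T^Nv)=0$, that is, $T^Nv=g_N$.
By~\eqref{GROUND}, $p_s=\bar p_s$ for $s>N$. So $p\in P_{a,b}$, and
$\Phi^{(N)}(v)$ is the element~\eqref{TRUNC} for all large $N$. In particular,
$p$ determines $v$, and $g_0$ goes to $\bar p$.

Conversely, let $p\in P_{a,b}$, and choose $N$ with $p_s=\bar p_s$ for $s>N$.
By~\eqref{GROUND}, the preimage of~\eqref{TRUNC} under $\Phi^{(N)}$ has path $p$.
The map is therefore bijective. It preserves weights and commutes with
$\te_i,\tf_i$, because $\Phi^{(N)}$ does so and the crystal structure at $p$ is
computed on~\eqref{TRUNC}.
\end{proof}

\section{The Principal Grading}\label{sec4}

It remains to compare $D$ with $h$. We prepare two lemmas on energy functions,
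which reduce the comparison to four letters of the path of a highest element.

\subsection{Energy functions}

The following is the principally graded form of the notion in~\cite{KMN}.

\begin{dfn}
Let $C$ be a crystal. A map $E:C\ot C\to\Z$ is an energy function if, whenever
$\tf_i(z'\ot z)\ne0$, the operator $\tf_i$ changes $E$ by $+1$ if it acts on $z$
and by $-1$ if it acts on $z'$.
\end{dfn}

\begin{lem}\label{const}
Let $Y$ be $\cB_n$ or $X$, let $Y\simeq Y\ot C$ be a crystal isomorphism, and let
$E$ be an energy function on $C\ot C$. Write
$v\mapsto v'\ot z\mapsto v''\ot z'\ot z$ for two applications of the
isomorphism. Then
\[
D(v)-2D(v')+D(v'')-E(z'\ot z)
\]
is constant on each connected component of $Y$.
\end{lem}

\begin{proof}
Suppose $\tf_iv\ne0$. According as $\tf_i$ acts on $v''$, $z'$ or $z$, the
quadruple $(D(v),D(v'),D(v''),E)$ changes by $(1,1,1,0)$, $(1,1,0,-1)$ or
$(1,0,0,1)$. The expression is unchanged in each case.
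\end{proof}

The second assertion of the next lemma is a local form
of~\cite[Lemma 3.5]{HKMW}. We verify it directly from~\eqref{HABS}.

\begin{lem}\label{energy}
The map $[j']\ot[j]\mapsto|j'+j-n|$ is an energy function on
$B^{(n)}\ot B^{(n)}$, and $H$ is an energy function on $B\ot B$.
\end{lem}

\begin{proof}
Both maps are invariant under $\s$. For $H$, this is because $\s$ replaces $c$ by
$m-n-c$ and changes the signs of $\alpha,\beta,\gamma$. So we need only consider
$\tf_1$. On $[j']\ot[j]\in B^{(k)}\ot B^{(\ell)}$, this operator raises $j'+j$ by
one, and it acts on the left factor exactly when $j'+j<k$. The first assertion
follows.

If $\tf_1$ acts on a given letter of $[y']\ot[x']\ot[y]\ot[x]$, then it acts on
the same letter in every consecutive subproduct containing that letter. We use
this together with the rule just stated and the formula
\[
\ve_1([x']\ot[y])=x'+\max\{0,t-n\}\ge x'+c,
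\]
in which equality holds for $t\le m$. The possibilities are listed below. The
second column gives inequalities valid before the action, and the third gives
those of $\alpha,\beta,\gamma$ which change, with their signs before the action.
\[
\begin{array}{l|l|l|c}
\text{letter}&\text{inequalities}&\text{raised by one}&\text{change of }H\\ \hline
y' & m-y'>x'+c & \alpha<0 & -1\\
x' & t<n,\ \ y'+x'\ge m & \alpha\ge0,\ \beta<0 & 1-2\\
y\ \ (t<m) & t\ge n,\ \ m-y'\le x'+c & \alpha\ge0 & +1\\
y\ \ (t\ge m) & y+x<m & \beta\ge0,\ \gamma<0 & 2-1\\
x & y+x\ge m & \gamma\ge0 & +1
\end{array}
\]
Here $c$ rises by one in the third row and is unchanged in the others; it equals
$0$ in the second row and $m-n$ in the fourth. In the last row we used
$c\le m-n$. Thus $H$ changes by $-1$ on the left block and by $+1$ on the right
block.
\end{proof}

Let $w\in\cB_n$, and write $w\mapsto w'\ot[j]\mapsto w''\ot[j']\ot[j]$ under
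$\psi$. We have
\begin{equation}\label{PURE}
D(w)-2D(w')+D(w'')=|j'+j-n|.
\end{equation}
Indeed, by Lemmas~\ref{const} and~\ref{energy} it suffices to take $w$ highest,
and then both sides vanish by Lemma~\ref{split}(b).

\subsection{Identification of the degree with the energy}

\begin{prop}\label{second}
If $v\in X$ has path $p$, then
\begin{equation}\label{SECOND}
D(v)-2D(Tv)+D(T^2v)=H(p_2\ot p_1).
\end{equation}
\end{prop}

\begin{proof}
By Lemmas~\ref{const} and~\ref{energy}, we may assume that $v=u\ot w$ is highest.
Then $u$ is highest, so $D(u)=0$. Write $p_2\ot p_1=[y']\ot[x']\ot[y]\ot[x]$. We
show that both sides of~\eqref{SECOND} are equal to $|x-x'|$.

Take $w',w'',j,j'$ as in~\eqref{PURE}. The element $(u\ot w')\ot[j]$ is highest,
and hence so is $u\ot w'$. Lemma~\ref{split}(b) now gives $Tv=\s u\ot\s w'$ and
$x=j$. We repeat this with the highest element $Tv$. Since
$\psi(\s w')=\s w''\ot[n-j']$, we obtain $T^2v=u\ot w''$ and $x'=n-j'$.
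By~\eqref{PURE}, the left hand side of~\eqref{SECOND} is $|j'+j-n|=|x-x'|$.

For the right hand side we use two steps of the admissibility computation
of~\cite[Section 3.1]{HKMW}, which run as follows. Let $z$ be highest of weight
$\la^{(m)}_r$ and let $[k]\in B^{(\ell)}$. By~\eqref{EPS}, $z\ot[k]$ is highest
exactly when $k\le r$ and $\ell-k\le m-r$, and its weight is
$\la^{(m)}_{r+\ell-2k}$. For $\ell=m$ these conditions force $k=r$. Apply this to
the successive left parts of the highest element $T^2v\ot[y']\ot[x']\ot[y]$. The
letter $y'$ shows that $T^2v\ot[y']$ has weight $\la^{(m)}_{m-y'}$. The letters
$x'$ and $y$ then give
\[
n\le x'+y'\le m,\qquad y=m-y'+n-2x'.
\]
Hence $t=m+n-x'-y'$ lies between $n$ and $m$, and $c=m-x'-y'$. Substituting
in~\eqref{HABS}, we find $\alpha=\beta=0$ and $\gamma=x-x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the isomorphism $v\mapsto p$ of Proposition~\ref{iso}, and put
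$d_s=D(T^sv)$. This is zero for large $s$ by Lemma~\ref{drop}. Applying
Proposition~\ref{second} to $T^{s-1}v$, whose path is
$\cdots\ot p_{s+1}\ot p_s$, we get
\[
h(p)=\sum_{s\ge1}s\,H(p_{s+1}\ot p_s)
=\sum_{s\ge1}s\,(d_{s-1}-2d_s+d_{s+1})=d_0=D(v).\qedhere
\]
\end{proof}

\section{Summary}\label{sec5}

The product $B(\la^{(m-n)}_a)\ot B(\la^{(n)}_b)$ is a union of highest weight
crystals of level $m$, and its second factor is a highest weight crystal of
level $n$. Using the single spin isomorphism at these two levels in turn reads
off the letters of an alternating path. The degree bounds the number of rounds
needed to reach the ground state, and its second differences are the local terms
of the corner transfer matrix energy. This proves Theorem 3.2 of~\cite{HKMW},
with its grading, for all $0<n<m$ and all boundary conditions $(a,b)$. The
results of~\cite{HKMW} on intertwiners for $q\ne0$ and on doubly infinite paths
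are separate from this theorem, and have not been considered here.

\begin{thebibliography}{99}

\bibitem{HKKOTY}
G.~Hatayama, A.~N.~Kirillov, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
Character formulae of $\widehat{sl}_n$-modules and inhomogeneous paths,
\emph{Nucl. Phys.} B536 (1999), 575--616; math/9802085.

\bibitem{HKKOT}
G.~Hatayama, Y.~Koga, A.~Kuniba, M.~Okado and T.~Takagi,
Finite crystals and paths,
\emph{Adv. Stud. Pure Math.} 28 (2000), 113--132; math/9901082.

\bibitem{HKMW}
J.~Hong, S.-J.~Kang, T.~Miwa and R.~Weston,
Vertex models with alternating spins,
\emph{Asian J. Math.} 2 (1998), 711--758; math/9811175.

\bibitem{JMMO}
M.~Jimbo, K.~C.~Misra, T.~Miwa and M.~Okado,
Combinatorics of representations of $U_q(\widehat{sl}(n))$ at $q=0$,
\emph{Commun. Math. Phys.} 136 (1991), 543--566.

\bibitem{KK}
S.-J.~Kang and M.~Kashiwara,
Quantized affine algebras and crystals with core,
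\emph{Commun. Math. Phys.} 195 (1998), 725--740; q-alg/9710008.

\bibitem{KMN}
S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki,
Affine crystals and vertex models,
\emph{Int. J. Mod. Phys.} A7, Suppl.~1A (1992), 449--484.

\bibitem{K91}
M.~Kashiwara,
On crystal bases of the $q$-analogue of universal enveloping algebras,
\emph{Duke Math. J.} 63 (1991), 465--516.

\bibitem{Nak}
A.~Nakayashiki,
Fusion of the $q$-vertex operators and its application to solvable vertex models,
\emph{Commun. Math. Phys.} 177 (1996), 27--62; hep-th/9409153.

\bibitem{Naoi}
K.~Naoi,
Demazure crystals and tensor products of perfect Kirillov--Reshetikhin crystals
with various levels,
\emph{J. Algebra} 374 (2013), 1--26; arXiv:1108.3139.

\bibitem{OSS}
M.~Okado, A.~Schilling and M.~Shimozono,
A tensor product theorem related to perfect crystals,
\emph{J. Algebra} 267 (2003), 212--245; math/0111288.

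\end{thebibliography}

\end{document}
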